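\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\Pc}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Minimax Difference-in-Differences for Continuous Treatments, with Quasi-Stayers or without Stayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With a continuous treatment, difference-in-differences can identify averages of the slopes of switchers' potential outcomes. The estimators of \citet{CDSVP} need stayers at every baseline treatment and, for the unweighted average, treatment changes bounded away from zero. We drop both conditions. Assuming bounded slopes and a H\"older counterfactual trend, we characterize the minimax mean squared error for every distribution of the treatments. One estimator, which does not know that distribution, attains it up to a constant at every sample size. If a certain second moment is finite, this estimator is $\sqrt n$-consistent. Otherwise no estimator is, even pointwise and with analytic slopes. In that case ours is asymptotically within a factor $1.25$ of the minimax risk, and a related confidence bound is asymptotically exactly optimal. This settles a conjecture of those authors: under overlap, the average slope can be estimated at the $\sqrt n$ rate if and only if the inverse of switchers' treatment change is square integrable.
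\end{abstract}

\section{Introduction}

When a treatment such as a tax rate changes by different amounts in different places, researchers often want to know the average effect of one unit of that change. \citet{CDSVP}, hereafter CDSVP, study two such parameters: the Average of Slopes (AS) of switchers' potential outcomes, and a Weighted Average of Slopes (WAS). They compare switchers, whose treatment changes, to stayers, whose treatment does not, and obtain efficient $\sqrt n$-consistent estimators.

Their results restrict the \emph{design}, by which we mean the joint distribution of the two periods' treatments. First, stayers must make up a share bounded away from zero at each baseline treatment. Second, for the AS, there can be no \emph{quasi-stayers}, namely switchers with arbitrarily small treatment changes. CDSVP conjecture that quasi-stayers rule out the $\sqrt n$ rate, and leave estimation in that case open. The case matters: in their application, tax changes average 1.61 cents but can be as small as 0.05 cents.

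\medskip
We study both parameters with no restriction on the design beyond bounded support. We keep the parallel-trends assumption of CDSVP. We replace their rate conditions on three nuisance estimators by one primitive condition: the counterfactual trend is H\"older with exponent above $1/2$. Slopes need only be bounded, and no density or propensity score has to be smooth.

\medskip
Our main result, Theorem \ref{thm:minimax}, associates to each design and sample size a number $R_n$. Up to constants that depend on neither, $R_n$ is the minimax mean squared error (MSE), and it is attained by a single estimator that does not know the design. That estimator solves a convex program, without sample splitting or trimming.

Designs then fall into two groups, according to whether a second moment $\V$ is finite (Theorem \ref{thm:dichotomy}). If it is, the estimator is $\sqrt n$-consistent, and with stayers it has the efficient influence function of CDSVP. If it is not, every estimator fails to be $\sqrt n$-consistent at some fixed distribution with Gaussian errors and analytic slopes. In this second group, the minimax MSE is asymptotically between $0.8R_n$ and $R_n$, and we give a one-sided confidence interval that is optimal including its constant (Theorem \ref{thm:CI}).

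\medskip
We compute $R_n$ in leading cases. Under overlap, the conjecture of CDSVP holds exactly when the inverse of switchers' treatment change has an infinite second moment. If that change has a positive density at zero, the optimal rate for the AS is $n^{1/3}$. If instead all units increase their treatment, with a density bounded above and below, the optimal rates are $n^{1/3}/\log n$ for the AS and $n^{1/3}$ for the WAS.

\subsection*{Related Literature.}

Our first contribution is to the literature on panels with slow movers. In random-coefficient models, \citet{GP} propose a trimmed estimator whose rate approaches $n^{1/3}$. \citet{SU} and \citet{CJR} use smoothness and local polynomials to correct the trimming bias. These papers have a finite-dimensional time trend and impose conditions on the density of treatment changes near zero. \citet{CDV} discuss the present model without stayers. We allow for a nonparametric trend and any design, and we prove matching lower bounds. Earlier negative results, such as those discussed by \citet{GP} and \citet{KT}, rest on infinite efficiency bounds. Ours covers all estimators at fixed distributions, in the spirit of \citet{RB}.

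Our second contribution is to minimax linear estimation. The form of our estimator, the duality in Lemma \ref{lem:dual} and the factor $1.25$ come from \citet{Don}, and our confidence bound follows \citet{AK18,AK21}. These papers establish optimality conditional on the realized regressors, which does not say how the risk behaves when the regressors are sampled. With a random design, \citet{HW} and \citet{Kong} treat functionals with a square-integrable Riesz representer. We borrow from \citet{HW} the device of comparing sample weights to population weights. The closest work without that condition is \citet{MDWB}. They prove a modulus-type lower bound for convex symmetric classes, and match it up to a constant for balls of reproducing kernel Hilbert spaces, under regularity conditions. \citet{Shi} derives related rates for Sobolev classes and power-law overlap. Our class of slopes is not even Glivenko--Cantelli. The main new step is to show that the sample problem nevertheless has asymptotically the same value as the population problem whenever $\V=\infty$ (Lemmas \ref{lem:tied}--\ref{lem:flat}). Finally, the weights behind Proposition \ref{prop:stayers} are a continuous analogue of those of \citet{dC} for finitely many bounded effects.

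\paragraph{Organization.} Section \ref{sec:setup} sets out the model and a duality result. Section \ref{sec:main} contains the estimator and the main theorems. Section \ref{sec:rates} computes rates, and Section \ref{sec:smooth} considers smooth slopes. Proofs are in the appendix.

\section{Setup, assumptions, and building-block duality result}\label{sec:setup}

\subsection{Setup}

A unit has treatment $D_t$, potential outcomes $Y_t(d)$ and outcome $Y_t=Y_t(D_t)$ at $t=1,2$. This notation excludes anticipation and dynamic effects. Let $\Delta D=D_2-D_1$, $\Delta Y=Y_2-Y_1$, $S=1\{\Delta D\neq0\}$ and $p_0(D_1)=P(S=0|D_1)$. Treatments are bounded, and we normalize them so that $D_1\in[0,1]$ and $|\Delta D|\le1$. The design $Q$ is the law of $(D_1,\Delta D)$. We only require $P(S=1)>0$.

We write $Qh=\int h\,dQ$ and $\|h\|_Q^2=Qh^2$. We let $Q_n$ denote the empirical distribution, also use it for sample averages involving outcomes, and let $\|\cdot\|_n=\|\cdot\|_{Q_n}$. For switchers, define the conditional slope
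\[\theta_0(D_1,\Delta D)=E\left(\frac{Y_2(D_2)-Y_2(D_1)}{\Delta D}\,\middle|\,D_1,D_2\right).\]
Its value for stayers plays no role.

\subsection{Assumptions}

Fix $K,L,\sigma>0$ and $\beta\in(1/2,1]$. Let $\Hc$ be the set of functions on $[0,1]$ such that $|\mu(d)-\mu(d')|\le K|d-d'|^\beta$. Let $\Theta$ be the set of measurable functions of $(D_1,\Delta D)$ bounded by $L$ in absolute value, and let $\F=\Hc\times\Theta$.

\begin{hyp}\label{h:pt} (Parallel trends) $E(Y_2(D_1)-Y_1(D_1)|D_1,D_2)=\mu_0(D_1)$ for some function $\mu_0$.
\end{hyp}
\begin{hyp}\label{h:reg} (Regularity) $(\mu_0,\theta_0)\in\F$ and $V(\Delta Y|D_1,D_2)\le\sigma^2$.
\end{hyp}
\begin{hyp}\label{h:iid} (iid sample) The data are $n$ independent copies of $(Y_1,Y_2,D_1,D_2)$.
\end{hyp}

Assumptions \ref{h:pt} and \ref{h:iid} are those of CDSVP, and the bound on $\theta_0$ follows from their Lipschitz condition on potential outcomes. We add two things. The variance is bounded given both treatments, rather than given $D_1$ only. And $\mu_0$ is H\"older, whereas they impose high-level rate conditions, which they verify for twice differentiable nuisance functions. We do not use their Assumptions 6--10.

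Let $\Pc(Q)$ be the set of distributions with design $Q$ satisfying Assumptions \ref{h:pt} and \ref{h:reg}. Under any of them,
\begin{equation}\label{eq:model}
\Delta Y=\mu_0(D_1)+\Delta D\,\theta_0(D_1,\Delta D)+\eps,\qquad E(\eps|D_1,D_2)=0.
\end{equation}
Conversely, every $(\mu_0,\theta_0)\in\F$ is compatible with an independent $\eps\sim\mathcal N(0,\sigma^2)$: take $Y_1(d)=0$ and $Y_2(d)=\mu_0(D_1)+\eps+(d-D_1)\theta_0(D_1,\Delta D)$. These potential outcomes also satisfy Assumptions 1--4 of CDSVP, so our lower bounds apply to their model.

\subsection{Target parameters}

We treat both parameters at once, by writing
\[\delta=Q(a\theta_0)/Qa,\qquad a=S\text{ for the AS},\qquad a=|\Delta D|\text{ for the WAS}.\]
Let $g_0(D_1)=E(Sa/\Delta D|D_1)$ and
\[\V=E\left(\frac{Sa^2}{(\Delta D)^2}\right)+E\left(\frac{g_0(D_1)^2}{p_0(D_1)}\right).\]
We use the conventions $0/0=0$ and $x/0=\infty$ for $x>0$, and set $\V=\infty$ if the first term is infinite. When $\V<\infty$, let $v_0$ equal $a/\Delta D$ for switchers and $-g_0(D_1)/p_0(D_1)$ for stayers, so that $\|v_0\|_Q^2=\V$.

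\subsection{Building-block duality result}

For $(\mu,\theta)\in\F$, let $f=\mu(D_1)+\Delta D\,\theta(D_1,\Delta D)$. For $c>0$, define
\begin{equation}\label{eq:moduli}
\rho_n(Q)=\sup_{\F}\frac{(Q(a\theta))^2}{1+n\|f\|_Q^2/\sigma^2},\qquad
\omega_n(Q,c)=\sup_\F\left\{Q(a\theta):\|f\|_Q\le \frac{c\sigma}{\sqrt n}\right\},
\end{equation}
and let $R_n(Q)=\rho_n(Q)/(Qa)^2$. These quantities are large when the average slope can be large while $f$, the part of the model that the data see, is small. For a weight function $v\in L^2(Q)$, the worst-case bias of $E(v\Delta Y)$ for $Q(a\theta_0)$ is
\[b_Q(v)=\sup_\F Q(a\theta-vf)=L\,Q|a-v\Delta D|+\sup_{\mu\in\Hc}Q(v\mu).\]

\begin{lem}\label{lem:dual} For every $Q$, $n$ and $c>0$:
\begin{enumerate}
\item $\rho_n(Q)=\min_v\{b_Q(v)^2+\sigma^2\|v\|_Q^2/n\}$, with a unique minimizer, and $\omega_n(Q,c)=\min_v\{b_Q(v)+c\sigma\|v\|_Q/\sqrt n\}$.
\item $n\rho_n(Q)$ increases to $\sigma^2\V$ as $n\to\infty$.
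\end{enumerate}
\end{lem}

\section{Estimating the AS and WAS in any design}\label{sec:main}

\subsection{Estimator and minimax risk}

We apply Lemma \ref{lem:dual} to $Q_n$. Let
\[\hat v=\arg\min_v\left\{b_{Q_n}(v)^2+\frac{\sigma^2}{n}\|v\|_n^2\right\},\qquad \hat\delta=\frac{Q_n(\hat v\,\Delta Y)}{Q_na},\]
with $\hat\delta=0$ if $Q_na=0$. The weights solve a finite-dimensional convex program and depend only on the observed treatments. We compare $\hat\delta$ to the best estimator that knows $Q$, so let
\[M_n(Q)=\inf_{\tilde\delta}\sup_{P\in\Pc(Q)}E_P(\tilde\delta-\delta)^2,\qquad \widehat M_n(Q)=\sup_{P\in\Pc(Q)}E_P(\hat\delta-\delta)^2.\]

\begin{thm}\label{thm:minimax} If Assumptions \ref{h:pt}--\ref{h:iid} hold:
\begin{enumerate}
\item There is a constant $C$, depending only on $(K,L,\sigma,\beta)$, such that for every $Q$ and every $n\geq1$,
\[R_n(Q)/\pi^2\le M_n(Q)\le\widehat M_n(Q)\le C\,R_n(Q).\]
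\item For every $Q$ such that $\V=\infty$, as $n\to\infty$,
\[(0.8-o(1))R_n(Q)\le M_n(Q)\le\widehat M_n(Q)\le(1+o(1))R_n(Q).\]
\end{enumerate}
\end{thm}

The theorem covers designs with quasi-stayers, with weak overlap, or without stayers. It also covers designs where $\delta$ is not identified, in which case $R_n(Q)$ does not tend to zero. As Point 1 is uniform in $Q$, it applies to designs that change with $n$.

The constants $(K,L,\sigma)$ do not have to be known to achieve the optimal rate. If those used to compute $\hat v$ are too small, $\Delta Y/r$ satisfies Assumption \ref{h:reg} for some $r>1$, and $\hat\delta$ is linear in $\Delta Y$. For the same reason, Point 1 of the next theorem holds for any choice of these constants.

\subsection{When is the parametric rate attainable?}

When $\V<\infty$, let
\[\psi=\frac{v_0\,(\Delta Y-\mu_0(D_1))-\delta a}{Qa},\qquad 
\hat V=\frac{\|\hat v\,(\Delta Y-\hat\mu(D_1))-\hat\delta a\|_n^2}{(Q_na)^2},\]
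where $\hat\mu$ is any estimator with $\|\hat\mu-\mu_0\|_n=o_P(1)$ and $\max_i|\hat\mu(D_{i,1})|=O_P(1)$.

\begin{thm}\label{thm:dichotomy} If Assumptions \ref{h:pt}--\ref{h:iid} hold:
\begin{enumerate}
\item If $\V<\infty$, then $\hat\delta-\delta=O_P(n^{-1/2})$. If in addition $p_0(D_1)>0$ almost surely, then
\[\sqrt n(\hat\delta-\delta)=\frac1{\sqrt n}\sum_{i=1}^n\psi_i+o_P(1)\stackrel{d}{\longrightarrow}\mathcal N(0,V(\psi)),\qquad \hat V\stackrel{P}{\longrightarrow}V(\psi).\]
\item If $\V=\infty$, then for every sequence of estimators $\tilde\delta_n$, possibly depending on $Q$, there is a fixed $P\in\Pc(Q)$ under which $\sqrt n(\tilde\delta_n-\delta)$ is not $O_P(1)$. One can choose $P$ such that $\eps$ is Gaussian and $\mu_0$ and $\theta_0$ are entire functions.
\end{enumerate}
\end{thm}

The function $\psi$ is the one that CDSVP show to be the efficient influence function. Point 1 thus delivers the asymptotic distributions in their Theorems 3 and 5, with $\V<\infty$ and $p_0>0$ in place of their design restrictions, and without estimating $g_0$ or $p_0$. Point 2 shows that $\V<\infty$ cannot be weakened.

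\subsection{Inference when the parametric rate is not attainable}

Fix a level $\alpha\in(0,1/2)$ and a quantile $\gamma\in[1/2,1)$. Let $z_\tau$ denote standard normal quantiles, and let $c=(z_{1-\alpha}+z_\gamma)/2$. Let $\tilde v$ be the minimizer of smallest norm in the formula for $\hat\omega=\omega_n(Q_n,c)$ in Lemma \ref{lem:dual}. Define
\[\tilde b=b_{Q_n}(\tilde v),\quad \tilde s=\frac{\sigma\|\tilde v\|_n}{\sqrt n},\quad m=\frac{\max_i|\tilde v_i|}{n},\quad e=\hat\omega^{3/4}(m+n^{-1/2})^{1/4}.\]
Our lower confidence bound is
\[\underline\delta=\frac{Q_n(\tilde v\,\Delta Y)-\tilde b-z_{1-\alpha}\tilde s-e}{Q_na},\]
with $\underline\delta=-L$ if $Q_na=0$. The term $e$ is asymptotically negligible. It absorbs the non-normality of errors and the sampling variation of slopes.

Let $\Pc_3(Q)$ be the subset of $\Pc(Q)$ where $E(|\eps|^3|D_1,D_2)\le\kappa_3$, for a fixed $\kappa_3\ge2\sigma^3$. Call a sequence of lower bounds $\ell_n$ \emph{valid} if $\liminf_n\inf_{P\in\Pc_3(Q)}P(\ell_n\le\delta)\ge1-\alpha$. Let $q_n(\ell_n)$ be the supremum over $\Pc_3(Q)$ of the $\gamma$-quantile of $\delta-\ell_n$.

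\begin{thm}\label{thm:CI} If Assumptions \ref{h:pt}--\ref{h:iid} hold and $\V=\infty$, then $\underline\delta$ is valid and
\[q_n(\underline\delta)=(2+o(1))\,\omega_n(Q,c)/Qa.\]
Every valid sequence $\ell_n$, possibly depending on $Q$, satisfies $q_n(\ell_n)\ge(2-o(1))\,\omega_n(Q,c)/Qa$.
\end{thm}

Combining $\underline\delta$ with the symmetric upper bound gives a two-sided interval of level $1-2\alpha$ and length $O_P(R_n(Q)^{1/2})$. Unlike the rates above, validity requires that $(K,L,\sigma)$ be correct upper bounds.

\section{Rates of convergence in leading designs}\label{sec:rates}

\subsection{Designs with stayers}

Let $h_n$ be the unique positive solution of $nL^2E[S(h^2-(\Delta D)^2)_+]=\sigma^2$, and let
\[R_n^\circ=\frac{\sigma^2}{nP(S=1)}\,E\left(\frac1{\max((\Delta D)^2,h_n^2)}\,\middle|\,S=1\right).\]

\begin{prop}\label{prop:stayers} Consider the AS, and suppose that $p_0(D_1)\ge\zeta>0$.
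\begin{enumerate}
\item $R_n^\circ\le R_n(Q)\le R_n^\circ/\zeta$, and $\V<\infty$ if and only if $E(1/(\Delta D)^2|S=1)<\infty$.
\item If $P(|\Delta D|\le u|S=1)\asymp u^\nu$ as $u\downarrow0$ for some $\nu>0$, then $R_n(Q)$ is of order $n^{-2\nu/(\nu+2)}$ if $\nu<2$, $(\log n)/n$ if $\nu=2$, and $1/n$ if $\nu>2$.
\item If $P(|\Delta D|\le u|S=1)\sim q_0u$ with $q_0>0$, and $P(0<|\Delta D|\le u|D_1)\le Cu$ for all $u>0$, then
\[R_n(Q)\sim(16/3)^{1/3}(q_0\sigma)^{4/3}L^{2/3}\,(nP(S=1))^{-2/3}.\]
\end{enumerate}
\end{prop}

Together with Theorem \ref{thm:dichotomy}, Point 1 settles the conjecture of CDSVP. It is true when $|\Delta D|$ has a positive density at zero among switchers, the case they single out, and more generally when $E(1/(\Delta D)^2|S=1)=\infty$. Otherwise, quasi-stayers do not prevent $\sqrt n$-consistent estimation, even though zero belongs to the support of switchers' treatment changes.

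\subsection{Designs without stayers}

\begin{prop}\label{prop:nostayers} If $(D_1,\Delta D)$ has a density on $[0,1]^2$ that is bounded above and away from zero, then $R_n(Q)\asymp n^{-2/3}(\log n)^2$ for the AS and $R_n(Q)\asymp n^{-2/3}$ for the WAS.
\end{prop}

Here the trend has to be learned from quasi-stayers, which slows down estimation of both parameters. The AS pays an extra logarithm because an error in the trend is divided by $\Delta D$ before being averaged.

\section{Extension to smooth slopes}\label{sec:smooth}

For $s>1$, let $k$ be the largest integer strictly below $s$. Let $\Theta_s$ be the set of functions on $[0,1]\times[-1,1]$ whose derivatives of orders $0$ to $k$ are bounded by $L$, and whose derivatives of order $k$ are $(s-k)$-H\"older with constant $L$.

\begin{prop}\label{prop:smooth} Consider the AS, and replace $\Theta$ by $\Theta_s$ in the definitions of $\F$, $\Pc(Q)$, $R_n$ and $\hat\delta$, with $b_Q(v)=\sup_\F Q(a\theta-vf)$. Then Point 1 of Theorem \ref{thm:minimax} still holds, with $C$ also depending on $s$. Suppose further that $p_0(D_1)\ge\zeta>0$ and that, for some $u_0>0$, the law of $\Delta D$ given $D_1$ has on $[-u_0,u_0]\setminus\{0\}$ a density that is uniformly bounded, and uniformly bounded away from zero on $(0,u_0]$. Then $R_n(Q)\asymp n^{-(2s+2)/(2s+3)}$.
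\end{prop}

Smoothness therefore brings the rate close to $\sqrt n$, as \citet{CJR} find in their model. By Theorem \ref{thm:dichotomy}, no degree of smoothness reaches it.

\section{Conclusion}

We determine the minimax risk of the AS and WAS in every design, and show that one estimator attains it up to a constant. The parametric rate is attainable exactly when $\V<\infty$. When $\V=\infty$, the optimal constant is found for one-sided inference.

Two questions remain open. For the MSE, we determine the constant only up to the factor $1.25$. We also do not treat $\beta\le1/2$. The lower bounds of \citet{RTLV} for a related functional suggest that below $1/2$, not knowing the design has a cost in terms of rates.

\appendix
\section{Proofs}

Hereafter $X=D_1$ and $W=\Delta D$, so that $|W|\le a\le1$. We write $\|\cdot\|$, $b$, $\rho_n$, $\omega_n(c)$ and $R_n$ for the quantities under $Q$, and $\hat\rho_n=\rho_n(Q_n)$. For $(\mu,\theta)\in\F$, let $A=Q(a\theta)$ and $\hat A=Q_n(a\theta)$. The constant $C$ may change from line to line.

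Let $\Hc_r=\{\mu\in\Hc:\sup|\mu|\le r\}$. Truncation at $\pm r$ maps $\Hc$ into $\Hc_r$. With $r=L$ it cannot increase $|f|$, because $|W\theta|\le L$. Hence the suprema in \eqref{eq:moduli} may be restricted to $\mu\in\Hc_L$. They are then attained, by the Arzel\`a--Ascoli theorem for $\mu$ and weak compactness in $L^2(Q)$ for $\theta$. As $\F$ is convex and symmetric, $\omega_n(\cdot)$ is nonnegative, nondecreasing and concave, and
\begin{equation}\label{eq:concave}
\omega_n(c')\le\max(1,c'/c)\,\omega_n(c),\qquad \rho_n=\sup_{c>0}\frac{\omega_n(c)^2}{1+c^2}.
\end{equation}
In particular, $\omega_n(c)\asymp\sqrt{\rho_n}$ for each fixed $c$.

\subsection{Lemma \ref{lem:dual}}

\emph{Point 1.} For every $v$ and $(\mu,\theta)\in\F$,
\begin{equation}\label{eq:weak}
|A|\le b(v)+\|v\|\|f\|\le\left(b(v)^2+\sigma^2\|v\|^2/n\right)^{1/2}\left(1+n\|f\|^2/\sigma^2\right)^{1/2}.
\end{equation}
So neither supremum exceeds the corresponding infimum. We now exhibit weights achieving equality.

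If $\rho_n=0$, take $v=0$. Otherwise, let $(\mu^*,\theta^*)$ attain $\rho_n$ with $A^*>0$. Put $N=n\|f^*\|^2/\sigma^2$ and $v=nA^*f^*/(\sigma^2(1+N))$. Differentiating the ratio along the segment from $(\mu^*,\theta^*)$ to any $(\mu,\theta)\in\F$ gives $A-Q(vf)\le A^*-Q(vf^*)$. Hence $b(v)=A^*/(1+N)$. As $\sigma^2\|v\|^2/n=A^{*2}N/(1+N)^2$, the criterion equals $\rho_n$ at $v$. Uniqueness follows from strict convexity.

Next, let $r=c\sigma/\sqrt n$ and let $(\mu^*,\theta^*)$ attain $\omega_n(c)$. By concavity, there is $d\ge0$ such that $A-d\|f\|\le\omega_n(c)-dr$ on $\F$. If $d=0$, then $b(0)=\omega_n(c)$. If $d>0$, then $\|f^*\|=r$ and $(\mu^*,\theta^*)$ maximizes $A-d\|f\|$. Differentiating as above, $v=df^*/r$ satisfies $b(v)=\omega_n(c)-dr$ and $\|v\|=d$.

\medskip
\emph{Point 2.} By \eqref{eq:moduli}, $n\rho_n$ increases to $\sigma^2\V^*$, where $\V^*=\sup_\F A^2/\|f\|^2$. If $\V<\infty$, then $v_0W=a$ and $E(v_0|X)=0$. Thus $A=Q(v_0f)$ and $\V^*\le\V$. If $\V^*<\infty$, the Riesz representation theorem gives $v$ such that $\|v\|^2=\V^*$ and $A=Q(vf)$ on $\F$. Varying $\theta$ shows that $vW=a$, and varying $\mu$ shows that $E(v|X)=0$. Hence $v=a/W$ for switchers and $p_0(X)v(X,0)=-g_0(X)$, so $\V=\|v\|^2=\V^*$. $\Box$

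\subsection{Auxiliary lemmas}

\begin{lem}\label{lem:max} For $r\in(0,L]$, there is $J(r)<\infty$, depending only on $(r,K,L,\beta)$ and tending to $0$ with $r$, such that for all $Q$ and $v\in L^2(Q)$,
\[E\sup_{\mu\in\Hc_r}|(Q_n-Q)(v\mu)|^2\le J(r)^2\|v\|^2/n.\]
\end{lem}

\noindent\emph{Proof.} We use two results of \citet{VW}. By their Theorem 2.7.1, the sup-norm covering numbers $N(u)$ of a H\"older ball of order $s$ on a bounded convex subset of $\mathbb R^d$ satisfy $\log N(u)\le Cu^{-d/s}$. By their Theorem 2.14.1, the $L^2$ norm of the supremum of the empirical process over a class with envelope $F$ is at most a constant times $\|F\|$ times the uniform entropy integral of the class. With $F=r|v|$, this gives the claim with $J(r)=C\int_0^r(1+u^{-1/\beta})^{1/2}du$, which is finite because $\beta>1/2$. $\Box$

\medskip
Say that $\mu$ is \emph{$\eta$-tied} if $|\mu(x)|\le L|w|+\eta$ for all $(x,w)$ in the support of $Q$.

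\begin{lem}\label{lem:tied} Fix $Q$ and $\eta>0$. There are $t_\eta>0$ and events $\Omega_n$, with $P(\Omega_n^c)$ exponentially small in $n$, such that the following holds for all $(\mu,\theta)\in\F$. If $\|f\|\le t_\eta$, or if $\Omega_n$ occurs and $\|f\|_n\le t_\eta$, then $\mu$ is $\eta$-tied.
\end{lem}

\noindent\emph{Proof.} We have $|f(x,w)|\ge|\mu(x)|-L|w|$, and the right-hand side is equicontinuous over $\Hc$. Cover the support by finitely many open balls, centered in the support, on each of which it oscillates by at most $\eta/2$. Let $p>0$ be their smallest $Q$-probability, and let $\Omega_n$ be the event that each has $Q_n$-probability at least $p/2$. If $\mu$ is not $\eta$-tied, then $|f|\ge\eta/2$ on one ball. Then $\|f\|^2\ge p\eta^2/8$, and on $\Omega_n$ the same holds for $\|f\|_n^2$. $\Box$

\medskip
The next lemma is the key step. It shows that population weights remain almost as good in the sample, although they do not balance the sample exactly.

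\begin{lem}\label{lem:transfer} For each $\tau>0$, there are $\eta>0$ and $C_\tau<\infty$ with the following property. For each $v\in L^2(Q)$ with $b(v)<\infty$, there is a random variable $Z_n\geq0$ with $(EZ_n^2)^{1/2}\le(\tau\|v\|+C_\tau)/\sqrt n$ such that, for all $\theta\in\Theta$ and all $\eta$-tied $\mu\in\Hc_L$,
\[\hat A\le\|v\|_n\|f\|_n+(1+\tau)b(v)+Z_n.\]
\end{lem}

\noindent\emph{Proof.} Choose $r\in(0,1/2]$ such that $Lr+J(2Lr)\le\tau$. Then choose $M\ge2/r$ and $\eta\le Lr$ such that $2(2L/M+\eta)/(Lr)\le\tau$. Let $B=\{|W|>r,\,|v|>M\}$ and $v'=v1_{B^c}$.

On $B$ we have $|vW|>2$, so $|a-vW|\ge r|v|/2$. As $LQ|a-vW|\le b(v)$,
\[Q(|v|1_B)\le\frac{2b(v)}{Lr},\qquad Q(B)\le\frac{2b(v)}{LrM}.\]
If $\mu$ is $\eta$-tied, then almost surely on $B$,
\[La-\left(L|a-vW|-v\mu\right)\le 2L-L|vW|+|v|(L|W|+\eta)=2L+\eta|v|.\]
Since $Q(L|a-vW|-v\mu)\le b(v)$, it follows that $Q(L|a-v'W|-v'\mu)\le(1+\tau)b(v)$.

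Now $a\theta=v'f+(a-v'W)\theta-v'\mu$, so
\[\hat A\le\|v\|_n\|f\|_n+Q_n(L|a-v'W|-v'\mu).\]
At support points with $|W|\le r$, an $\eta$-tied $\mu$ equals its truncation at $\pm2Lr$. The claimed inequality therefore holds with
\begin{align*}
Z_n={}&L\big|(Q_n-Q)|a-v'W|\big|+\sup_{\mu\in\Hc_L}|(Q_n-Q)(v'1\{|W|>r\}\mu)|\\
&+\sup_{\mu\in\Hc_{2Lr}}|(Q_n-Q)(v1\{|W|\le r\}\mu)|.
\end{align*}
We have $|v'|\le M$ when $|W|>r$, so $|v'W|\le M+r|v|$. By Lemma \ref{lem:max}, $\sqrt n$ times the $L^2$ norms of the three terms are at most $L(1+M+r\|v\|)$, $J(L)M$ and $J(2Lr)\|v\|$. $\Box$

\begin{lem}\label{lem:flat} Suppose that $\V=\infty$ and fix $c>0$. There are $(\mu_n,\theta_n)\in\F$ such that $A_n:=Q(a\theta_n)\ge(1-o(1))\omega_n(c)$ and $I_n:=n\|f_n\|_n^2/\sigma^2\le c^2+o_P(1)$. Moreover, $\omega_n(Q_n,c)/\omega_n(c)\to1$ in probability.
\end{lem}

\noindent\emph{Proof.} By Lemma \ref{lem:dual} and \eqref{eq:concave}, $\sqrt n\,\omega_n(c)\to\infty$. Start from a pair attaining $\omega_n(c)$ and fix $\eta>0$. For large $n$, its $\mu$ is $\eta$-tied by Lemma \ref{lem:tied}. The set $\{|f|>\eta\}$ has probability $O(1/n)$. On that set, replace $\theta$ by the value in $[-L,L]$ that minimizes $|f|$. This changes $A$ by $O(1/n)$, does not increase $\|f\|$, and yields $|f|\le\eta$ almost surely. Letting $\eta\to0$ slowly gives $(\mu_n,\theta_n)$. Indeed, $EI_n\le c^2$ and $V(I_n)\le c^2\eta^2/\sigma^2\to0$.

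After shrinking by a factor $1-o_P(1)$, this pair is feasible for $\omega_n(Q_n,c)$. Also, $Q_n(a\theta_n)=A_n+O_P(n^{-1/2})$. Hence $\omega_n(Q_n,c)\ge(1-o_P(1))\omega_n(c)$.

Conversely, apply Lemmas \ref{lem:tied} and \ref{lem:transfer} with $v$ a minimizer for $\omega_n(c)$. For large $n$, on $\Omega_n$,
\[\omega_n(Q_n,c)\le c\sigma\|v\|_n/\sqrt n+(1+\tau)b(v)+Z_n,\]
and $\omega_n(Q_n,c)\le L$ always. As $E\|v\|_n\le\|v\|\le\sqrt n\,\omega_n(c)/(c\sigma)$ and $\tau$ is arbitrary, $E\omega_n(Q_n,c)\le(1+o(1))\omega_n(c)$. Together with the lower bound in probability, this proves the last claim. $\Box$

\subsection{Theorem \ref{thm:minimax}}

\subsubsection{Lower bounds}\label{ss:lower}

Given $(\mu,\theta)\in\F$ and $t\in[-1,1]$, let $P_t$ be the distribution constructed below \eqref{eq:model}, with $(\mu_0,\theta_0)=t(\mu,\theta)$. Under $P_t$, $\delta=tA/Qa$.

For Point 1, let $(\mu,\theta)$ attain $\rho_n$. The sample's Fisher information for $t$ is $N=n\|f\|^2/\sigma^2$, and that of the prior density $\cos^2(\pi t/2)$ is $\pi^2$. By the van Trees inequality \citep{GL}, the Bayes risk for $t$ is at least $1/(N+\pi^2)$. Hence $M_n(Q)\ge R_n/\pi^2$.

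For Point 2, use the pair of Lemma \ref{lem:flat} and fix $c'>c$. Given the treatments, $\sum_if_n(X_i,W_i)\Delta Y_i/\sigma^2\sim\mathcal N(tI_n,I_n)$ is sufficient for $t$. The event $\{I_n\le c'^2\}$ has a probability that tends to one and does not depend on $t$. Conditional on it, the data can be simulated from a single $Z\sim\mathcal N(tc',1)$: draw the treatments, and generate the sufficient statistic as $I_nZ/c'$ plus an independent $\mathcal N(0,I_n-I_n^2/c'^2)$ variable.

\citet{DLM} show that for a bounded normal mean, the minimax risk is at least $0.8$ times the minimax linear risk. For $t\in[-1,1]$, the latter is $1/(1+c'^2)$. Letting $c'\downarrow c$, we obtain for each fixed $c$
\[(Qa)^2M_n(Q)\ge(0.8-o(1))\,\omega_n(c)^2/(1+c^2).\]
Finally, let $M$ be a positive integer. By monotonicity and \eqref{eq:concave}, $\rho_n$ is at most $(1+1/M)^2$ times the maximum of $\omega_n(c)^2/(1+c^2)$ over the finite grid $\{j/M:1\le j\le M^2\}$. Let $n\to\infty$, then $M\to\infty$.

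\subsubsection{Upper bounds}

Let $\delta_n=Q_n(a\theta_0)/Q_na$, with $\delta_n=0$ if $Q_na=0$, and let $u_n=Qa^2/(n(Qa)^2)$, where $Qa^2=Q(a^2)$. By \eqref{eq:model} and Lemma \ref{lem:dual}, given the treatments, the second moment of $\hat\delta-\delta_n$ is at most $\hat\rho_n/(Q_na)^2\le L^2$. So the conditional MSE of $\hat\delta$ is at most $9L^2$. Next, $\delta_n-\delta=Q_n(a(\theta_0-\delta))/Q_na$, where the numerator is centered with variance at most $4L^2Qa^2/n$. Also, $P(Q_na<(1-\tau)Qa)\le u_n/\tau^2$. Minkowski's inequality then gives, for $\tau\in(0,1)$,
\begin{equation}\label{eq:mse}
\widehat M_n(Q)^{1/2}\le\frac{(E\hat\rho_n)^{1/2}/Qa+2L\sqrt{u_n}}{1-\tau}+\frac{3L\sqrt{u_n}}\tau.
\end{equation}
Let $v$ be the population minimizer for $\rho_n$, so that $b(v)^2+\sigma^2\|v\|^2/n=\rho_n$.

\medskip
\emph{Point 1.} For $\mu\in\Hc_L$, the identity $a\theta=vf+(a-vW)\theta-v\mu$ gives $\hat A\le\|v\|_n\|f\|_n+b(v)+Z_n'$, with
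\[Z_n'=L\big|(Q_n-Q)|a-vW|\big|+\sup_{\mu\in\Hc_L}|(Q_n-Q)(v\mu)|.\]
As in \eqref{eq:weak}, $\hat\rho_n\le(b(v)+Z_n')^2+\sigma^2\|v\|_n^2/n$. By Lemma \ref{lem:max}, $EZ_n'^2\le C(Qa^2+\|v\|^2)/n$. Hence $E\hat\rho_n\le C(\rho_n+Qa^2/n)$. Using \eqref{eq:mse} with $\tau=1/2$ and $\widehat M_n(Q)\le9L^2$,
\[\widehat M_n(Q)\le C(R_n+\min(1,u_n)).\]
To conclude, evaluate \eqref{eq:moduli} at $\mu=0$, with $\theta=L$ if $nQa^2\le1$ and $\theta=La/\sqrt{nQa^2}$ otherwise. In both cases $n\|f\|^2\le L^2$, so $R_n\ge L^2\min(1,u_n)/(1+L^2/\sigma^2)$.

\medskip
\emph{Point 2.} Fix $\tau$, and take $\eta$ from Lemma \ref{lem:transfer} and $(t_\eta,\Omega_n)$ from Lemma \ref{lem:tied}. In the supremum defining $\hat\rho_n$, pairs with $\|f\|_n>t_\eta$ contribute at most $L^2\sigma^2/(nt_\eta^2)$. On $\Omega_n$, the other pairs are $\eta$-tied, and so contribute at most
\[((1+\tau)b(v)+Z_n)^2+\sigma^2\|v\|_n^2/n.\]
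Outside $\Omega_n$, $\hat\rho_n\le L^2$. Since $b(v)\le\sqrt{\rho_n}$ and $\|v\|/\sqrt n\le\sqrt{\rho_n}/\sigma$,
\[E\hat\rho_n\le\left((1+\tau+\tau/\sigma)\sqrt{\rho_n}+C_\tau/\sqrt n\right)^2+O(1/n).\]
As $n\rho_n\to\infty$ and $\tau$ is arbitrary, $E\hat\rho_n\le(1+o(1))\rho_n$. Since $u_n=o(R_n)$, the result follows from \eqref{eq:mse}. $\Box$

\subsection{Theorem \ref{thm:dichotomy}}

\subsubsection{Point 1}

The first claim follows from Theorem \ref{thm:minimax} and Lemma \ref{lem:dual}. Now suppose that $p_0(X)>0$ almost surely. Then $(x,0)$ is in the support of $Q$ for each $x$ in the support of $X$, so an $\eta$-tied $\mu$ is bounded by $\eta$ on the latter set.

Fix $\eta\le L$, and let $Z_n=\sup_{\mu\in\Hc_\eta}|(Q_n-Q)(v_0\mu)|$. Recall that $v_0W=a$ and $Q(v_0\mu)=0$. On $\Omega_n$, any pair with $\|f\|_n\le t_\eta$ therefore satisfies
\[|\hat A|=|Q_n(v_0f)-Q_n(v_0\mu)|\le\|v_0\|_n\|f\|_n+Z_n.\]
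A pair with $\|f\|_n>t_\eta$ can be shrunk until $\|f\|_n=t_\eta$. This divides the ratio in \eqref{eq:moduli} by at most $1+\sigma^2/(nt_\eta^2)$. Hence on $\Omega_n$,
\[n\hat\rho_n\le(1+o(1))(\sigma^2\|v_0\|_n^2+nZ_n^2),\qquad\text{with } nEZ_n^2\le J(\eta)^2\V.\]
As $\eta$ is arbitrary, $\hat b=b_{Q_n}(\hat v)$ satisfies
\begin{equation}\label{eq:regular}
n\hat b^2+\sigma^2\|\hat v\|_n^2=n\hat\rho_n\le\sigma^2\V+o_P(1).
\end{equation}

For fixed $(\mu,\theta)\in\F$, $|Q_n(\hat vf)-\hat A|\le\hat b=o_P(1)$, so $Q_n(\hat vf)\to A=Q(v_0f)$ in probability. The functions $f$ span a dense subspace of $L^2(Q)$. Indeed, if $h$ is orthogonal to all of them, then $hW=0$ and $E(h|X)=0$, so $h=0$. Approximating $v_0$ in that subspace and using $\|\hat v\|_n=O_P(1)$, we get $Q_n(\hat vv_0)\to\V$ in probability. With \eqref{eq:regular}, this yields
\[n\hat b^2+\sigma^2\|\hat v-v_0\|_n^2=o_P(1).\]
Given the treatments, $\sqrt n\,Q_n((\hat v-v_0)\eps)$ is centered with variance at most $\sigma^2\|\hat v-v_0\|_n^2$. Therefore
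\[Q_na\,(\hat\delta-\delta)=Q_n(v_0\eps+a\theta_0-a\delta)+o_P(n^{-1/2}).\]
Since $v_0\eps+a\theta_0=v_0(\Delta Y-\mu_0)$, this is the claimed expansion, and the central limit theorem applies.

For $\hat V$, it suffices to show that $\|(\hat v-v_0)(\Delta Y-\mu_0)\|_n$ and $\|\hat v(\hat\mu-\mu_0)\|_n$ are $o_P(1)$. The first has conditional second moment at most $(\sigma^2+L^2)\|\hat v-v_0\|_n^2$. For any $M>0$, the second is at most
\[M\|\hat\mu-\mu_0\|_n+\max_i|\hat\mu(X_i)-\mu_0(X_i)|\left(\|\hat v-v_0\|_n+\|v_01\{|v_0|>M\}\|_n\right).\]
Let $n\to\infty$, then $M\to\infty$.

\subsubsection{Point 2}

Consider the Banach space of pairs $\xi=(\mu,\theta)$ of power series $\mu=\sum_j m_jx^j$ and $\theta=\sum_{j,l}t_{jl}x^jw^l$, with norm $\sum_j j!|m_j|+\sum_{j,l}(j+l)!|t_{jl}|$. Its elements are entire functions, and its open ball $\mathcal B$ of radius $\min(K,L)$ lies in $\F$. For $\xi\in\mathcal B$, let $P_\xi$ be the corresponding distribution with Gaussian errors, and let $\delta(\xi)$ be its parameter.

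Suppose that $\sqrt n(\tilde\delta_n-\delta(\xi))=O_{P_\xi}(1)$ for all $\xi\in\mathcal B$. Then $\mathcal B$ is the union over integers $M$ of
\[G_M=\left\{\xi\in\mathcal B:\sup_nP_\xi\left(\sqrt n|\tilde\delta_n-\delta(\xi)|>M\right)\le1/10\right\}.\]
For each $n$, the law of the sample is continuous in $\xi$ in total variation, and $\delta(\xi)$ is continuous. So $G_M$ is closed in $\mathcal B$. By Baire's theorem, some $G_M$ has an interior point $\xi_0$.

The proof of Lemma \ref{lem:dual} shows that $\sup_\F A^2/\|f\|^2=\infty$, and polynomials are dense in $L^2(Q)$. Hence there is a pair of polynomials $\xi_1$ with $\|f\|\le\sigma/2$ and $A/Qa>2M$. For large $n$, both $\xi_0$ and $\xi_0+\xi_1/\sqrt n$ are in $G_M$. Their parameters differ by more than $2M/\sqrt n$, so the total variation distance between the two laws of the sample is at least $8/10$. But their Kullback--Leibler divergence is $\|f\|^2/(2\sigma^2)\le1/8$, so by Pinsker's inequality that distance is at most $1/4$. This is a contradiction. $\Box$

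\subsection{Theorem \ref{thm:CI}}

\subsubsection{The weights are not concentrated}

By Lemma \ref{lem:flat}, $\hat\omega/\omega_n(c)\to1$ and $\sqrt n\,\hat\omega\to\infty$ in probability. We show that $m=o_P(\hat\omega)$.

Suppose that $\tilde v\ne0$, and let $(\mu,\theta)$ attain $\hat\omega$. The first inequality in \eqref{eq:weak}, applied to $Q_n$, is then an equality. So $(\mu,\theta)$ attains $\tilde b$, $\|f\|_n=c\sigma/\sqrt n$, and $\tilde v=\lambda f$ with $0<\lambda\le n\hat\omega/(c\sigma)^2$. Fix $\eta>0$. For large $n$, $\mu$ is $\eta$-tied on $\Omega_n$.

Consider an observation with $\tilde v_i\neq0$. If $|\tilde v_iW_i|>1$, attaining $\tilde b$ requires $\theta_i=-L\sgn(\tilde v_iW_i)$. As $f_i$ has the sign of $\tilde v_i$, we get $|f_i|=\sgn(\tilde v_i)\mu(X_i)-L|W_i|\le\eta$. Otherwise, $|f_i|\le\eta+2L|W_i|\le\eta+2L/|\tilde v_i|$. In both cases, $|\tilde v_i|\le\lambda\eta+\sqrt{2L\lambda}$. Thus $m/\hat\omega\le C\eta+C(n\hat\omega)^{-1/2}$, which proves the claim. Consequently, in probability,
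\[e/\hat\omega\to0,\qquad\sqrt n\,e\to\infty,\qquad m\hat\omega^2/e^3\to0.\]
All these variables depend only on the treatments.

\subsubsection{Validity and excess length}

Let $T=Q_n(\tilde v\eps)$ and $U=Q_n(a(\theta_0-\delta))$. Then
\[|Q_n(\tilde v\Delta Y)-\delta\,Q_na-T-U|\le\tilde b.\]
As $EU^2\le4L^2/n$, $P(|U|>e/2)\to0$ uniformly over $\Pc_3(Q)$.

Given the treatments, $T$ is a sum of independent centered terms with total variance at most $\tilde s^2$. Their third absolute moments sum to at most $Cm\tilde s^2\le Cm\hat\omega^2$. Apply Lindeberg's replacement argument to a smooth step function of width $e/2$. For each $z\ge0$, this gives
\[P\left(\pm T>z\tilde s+e/2\,\middle|\,\text{treatments}\right)\le1-\Phi(z)+Cm\hat\omega^2/e^3.\]
Taking $z=z_{1-\alpha}$ proves validity. Now take $z=z_{\gamma'}$ with $\gamma'>\gamma$. Uniformly over $\Pc_3(Q)$, with probability at least $\gamma'-o(1)$,
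\[Q_na\,(\delta-\underline\delta)\le2\tilde b+(z_{1-\alpha}+z_{\gamma'})\tilde s+2e\le\left(2+\frac{z_{\gamma'}-z_\gamma}{c}\right)\hat\omega+2e.\]
Letting $\gamma'\downarrow\gamma$ shows that $q_n(\underline\delta)\le(2+o(1))\omega_n(c)/Qa$.

\subsubsection{Lower bound}

Take $0<c_1<c_2<c$. Apply Lemma \ref{lem:flat} with $c_1$, and consider $P_{-1}$ and $P_1$ as in Section \ref{ss:lower}. Both belong to $\Pc_3(Q)$. If $\ell_n$ is valid, the test that rejects $P_{-1}$ when $\ell_n>-A_n/Qa$ has size at most $\alpha+o(1)$. Up to $o(1)$ in total variation, the data can be simulated from $Z\sim\mathcal N(\pm c_2,1)$. By the Neyman--Pearson lemma, the power is at most $\Phi(2c_2-z_{1-\alpha})+o(1)$, which is below $\gamma$ for large $n$. That is, $P_1(\delta-\ell_n<2A_n/Qa)<\gamma$. By \eqref{eq:concave},
\[q_n(\ell_n)\ge2A_n/Qa\ge(2-o(1))(c_1/c)\,\omega_n(c)/Qa.\]
Let $c_1\uparrow c$. $\Box$

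\subsection{Proposition \ref{prop:stayers}}

Write $h=h_n$ and $B=E[S/\max(W^2,h^2)]$. For the lower bound, take $\mu=0$ and $\theta=Lh^2/\max(W^2,h^2)$. Then $A=Lh^2B$, and the definition of $h$ gives $1+n\|f\|^2/\sigma^2=nL^2h^4B/\sigma^2$. Hence $\rho_n\ge\sigma^2B/n=(Qa)^2R_n^\circ$.

For the upper bound, let $u=W/\max(W^2,h^2)$ and $v=u-(1-S)E(u|X)/p_0(X)$. Then $E(v|X)=0$, so
\[b(v)=LE[S(1-W^2/h^2)_+]=\sigma^2/(nLh^2).\]
Multiplying these two expressions for $b(v)$ shows that $b(v)^2+\sigma^2\|u\|^2/n=\sigma^2B/n$. By Lemma \ref{lem:dual},
\begin{equation}\label{eq:stayers}
\rho_n\le\frac{\sigma^2}{n}\left(B+E\left[\frac{E(u|X)^2}{p_0(X)}\right]\right).
\end{equation}
By the Cauchy--Schwarz inequality, $E(u|X)^2\le(1-p_0(X))E(u^2|X)$. As $\|u\|^2\le B$, we obtain $\rho_n\le\sigma^2B/(n\zeta)$. The same inequality gives $E(S/W^2)\le\V\le E(S/W^2)/\zeta$. This proves Point 1.

Let $G(t)=P(0<|W|\le t)$. Then
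\[E[S(h^2-W^2)_+]=\int_0^h2tG(t)dt,\qquad B=\int_h^\infty2t^{-3}G(t)dt.\]
If $G(t)\asymp t^\nu$, then $h\asymp n^{-1/(\nu+2)}$, and $B$ is of order $h^{\nu-2}$, $\log(1/h)$ or $1$ as $\nu<2$, $\nu=2$ or $\nu>2$. Point 2 follows. For Point 3, let $q=q_0P(S=1)$. Then $h^3\sim3\sigma^2/(2qnL^2)$ and $B\sim2q/h$. Moreover $|E(u|X)|\le C\log(1/h)$ for small $h$, so the last term in \eqref{eq:stayers} is negligible. $\Box$

\subsection{Proposition \ref{prop:nostayers}}

Let $h=n^{-1/3}$, and let $l=\log(1/h)$ for the AS and $l=1$ for the WAS. With $\mu=-Lh$ and $\theta=L\min(1,h/W)$, we have $f=-L(h-W)_+$. So $n\|f\|^2\le C$ and $A\ge hl/C$, which gives the lower bound.

For the upper bound, let $u=a/\max(W,h)$ and
\[v=u-E(u|X)\,\frac{1\{W\le h\}}{P(W\le h|X)}.\]
Then $E(v|X)=0$ and $E(u|X)\le Cl$. Hence $b(v)=LQ|a-vW|\le Chl$ and $\|v\|^2\le Cl^2/h$. By Lemma \ref{lem:dual}, $\rho_n\le Ch^2l^2$. $\Box$

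\subsection{Proposition \ref{prop:smooth}}

Point 1 of Lemma \ref{lem:dual} and the van Trees bound only use that the class of slopes is convex, symmetric, closed and bounded by $L$. In the upper bound of Point 1 of Theorem \ref{thm:minimax}, replace the first term of $Z_n'$ by $\sup_{\Theta_s}|(Q_n-Q)((a-vW)\theta)|$. The proof of Lemma \ref{lem:max} applies to $\Theta_s$, because $\log N(u)\le Cu^{-2/s}$ and $s>1$. So the second moment of this term is at most $C(Qa^2+\|v\|^2)/n$, as before. For the AS, the two slope functions used at the end of that proof are constant among switchers, so they can be taken in $\Theta_s$.

Now let $h=n^{-1/(2s+3)}$, with $n$ large enough that $h\le u_0$. For the lower bound, take $\mu=0$ and $\theta=h^s\phi(W/h)$, where $\phi\ge0$ is a small, smooth, nonzero function supported in $(0,1)$. Then $\theta\in\Theta_s$, $A\ge h^{s+1}/C$ and $n\|f\|^2\le C$.

For the upper bound, let $U=W/h$. Let $\varphi_X$ be the polynomial of degree at most $k$ such that
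\[E\left[(1-U^2\varphi_X(U))\,U^j\,1\{0<|U|\le1\}\,\middle|\,X\right]=0,\qquad j=0,\dots,k.\]
After division by $h$, this linear system has a uniformly positive definite matrix and a bounded right-hand side. So the coefficients of $\varphi_X$ are uniformly bounded. Let $u=1/W$ if $|W|>h$ and $u=U\varphi_X(U)/h$ otherwise, and let $v=u-(1-S)E(u|X)/p_0(X)$. Then $E(v|X)=0$ and $\|v\|^2\le\|u\|^2/\zeta\le C/h$. Moreover,
\[a-vW=(1-U^2\varphi_X(U))\,1\{0<|U|\le1\}.\]
A Taylor expansion of $\theta(X,\cdot)$ at zero gives $b(v)\le Ch^{s+1}$. Hence $\rho_n\le Ch^{2s+2}$. $\Box$

\end{document}
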